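\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\qv}{\mathrm{qv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Extreme amenability of non-abelian $L_0$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Sabok proved that $L_0(\mu,G)$ is extremely amenable whenever $\mu$
  is a diffused submeasure and $G$ is abelian. We show that this does
  not extend to amenable groups: it fails for the Grigorchuk group and
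  the $\alpha$-dimensional Hausdorff content on the unit interval, for
  every $\alpha<1/2$. This range is exact, since for $\alpha\geq 1/2$
  the conclusion holds for all amenable topological groups. More
  generally, if $\mu$ is diffused and has finite quadratic variation,
  then $L_0(\mu,G)$ is extremely amenable if and only if $G$ is
  amenable or $\mu$ is pathological. In particular, over a
  pathological submeasure the theorem of Sabok holds for every
  topological group $G$, amenable or not.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{flow} of a topological group is a nonempty compact Hausdorff
space on which the group acts continuously. The group is
\textit{amenable} if each of its flows carries an invariant regular
Borel probability measure, and \textit{extremely amenable} if each of
its flows has a fixed point. The book \cite{Pestov} is a general
reference. The first extremely amenable groups, found by Herer and
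Christensen \cite{HC}, were groups of measurable functions with the
topology of convergence in a submeasure. This paper is about the
question which groups of this kind are extremely amenable.

We recall the definitions. Let $\B$ be an algebra of subsets of a
nonempty set $X$. A \textit{submeasure} is a monotone and subadditive
function $\mu:\B\to[0,\infty)$ with $\mu(\emptyset)=0$, and a
\textit{measure} is a finitely additive submeasure. By a
\textit{partition} we mean a finite partition of $X$ into nonempty
members of $\B$. The submeasure $\mu$ is \textit{diffused} if there
are partitions into sets of arbitrarily small submeasure, and
\textit{pathological} if the only measure below $\mu$ is zero. For a
topological group $G$, the group $L_0(\mu,G)$ consists of the
functions $X\to G$ that are constant on the members of some partition.
They are multiplied pointwise, and the sets
$$\{x\in L_0(\mu,G):\mu(\{t\in X: x(t)\notin V\})<\varepsilon\},$$
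for $\varepsilon>0$ and neighbourhoods $V$ of the identity $e\in G$,
form a base at the identity. Passing to the completion changes neither
amenability nor extreme amenability. We identify the elements of $G$
with constant functions.

A useful scale of examples is given by the \textit{Hausdorff
  contents}. Let $X=[0,1)$ and let $\B$ consist of the finite unions
of intervals $[a,b)$. For $0<\alpha\leq 1$ put
$$\mu_\alpha(A)=\inf\Big\{\sum_{i=1}^m|I_i|^\alpha:
A\subseteq I_1\cup\ldots\cup I_m,\ I_i\mbox{ intervals}\Big\}.$$ This
is a diffused submeasure, and $\mu_\alpha(A)\geq|A|^\alpha$, where
$|A|$ is the Lebesgue measure of $A$.

Schneider and Solecki \cite{SS} call a diffused submeasure
\textit{elliptic} if there is a constant $c$ such that, for all small
$\xi>0$, whenever $m$ sets of submeasure at most $\xi$ cover every
point at least $k$ times, we have $k/m\leq c\xi^2$. Diffused measures
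and pathological submeasures are not elliptic, and $\mu_\alpha$ is
elliptic exactly when $\alpha\leq 1/2$. For diffused $\mu$, extreme
amenability of $L_0(\mu,G)$ has been established in the following
cases:
\begin{itemize}
\item $\mu$ is pathological and $G=\R$ (Herer and Christensen
  \cite{HC}),
\item $\mu$ is a measure and $G$ is the circle (Glasner
  \cite{Glasner}, and Furstenberg and Weiss), an amenable locally
  compact group (Pestov \cite{Pestov:Ramsey}), or any amenable
  topological group (Pestov and Schneider \cite{PS}),
\item $\mu$ is arbitrary and $G$ is compact solvable (Farah and
  Solecki \cite{FS}), or any solvable topological group (Sabok
  \cite{Sabok}),
\item $\mu$ is not elliptic and $G$ is amenable (Schneider and Solecki
  \cite{SS}).
\end{itemize}
It is also shown in \cite{SS} that $L_0(\mu,G)$ is not amenable if $G$
is not amenable and $\mu$ is not pathological.

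Two cases are left open by these results. One is that of a
pathological submeasure and a non-amenable group. The other is that of
an elliptic submeasure and an amenable group. Here the natural
statement to aim for is Sabok's theorem with ``amenable'' in place of
``abelian'', and Pestov and Schneider \cite{PS} raised the problem of
extending the methods of \cite{FS,Sabok} to all amenable groups. We
settle the first case, and in the second we show that the natural
statement is false and find the exponent at which it breaks down.

Given a partition $\P$, a \textit{$\P$-cover of multiplicity $k\geq1$}
is a sequence $A_1,\ldots,A_m$ of sets in $\B$, each contained in a
member of $\P$, such that every point of $X$ lies in exactly $k$ of
them. The \textit{quadratic variation} of $\mu$ is
$$\qv(\mu)=\sup_\P\ \inf\ \frac1k\sum_{i=1}^m\mu(A_i)^2,$$ where the
infimum is over all $\P$-covers, of all multiplicities $k$. If $m$
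sets of submeasure at most $\xi$ cover every point at least $k$ times,
then we can shrink them to make the multiplicity exactly $k$ and then
intersect them with the members of $\P$. So the infimum is at most
$|\P|\xi^2m/k$. It follows that $\qv(\mu)=0$ for every non-elliptic
$\mu$. Partitions into intervals show that $\qv(\mu_\alpha)\leq 1$ for
all $\alpha\geq 1/2$, including the elliptic submeasure $\mu_{1/2}$.

\begin{theorem}\label{main}
  Let $\mu$ be a diffused submeasure with $\qv(\mu)<\infty$ and let
  $G$ be a topological group. Then $L_0(\mu,G)$ is extremely amenable
  if and only if $G$ is amenable or $\mu$ is pathological.
\end{theorem}

\begin{theorem}\label{counter}
  Let $L$ be a nontrivial finitely generated group which contains a
  subgroup isomorphic to $L\times L$, and let $G$ be a discrete group
  containing $L$. Then $L_0(\mu_\alpha,G)$ is not extremely amenable
  for any $0<\alpha<1/2$.
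\end{theorem}

Theorem \ref{main} contains the last item of the list above. It also
shows that for pathological submeasures no hypothesis on the group is
needed, and this property characterizes them.

\begin{corollary}\label{pathological}
  For a submeasure $\mu$ the following conditions are equivalent:
  \begin{itemize}
  \item $\mu$ is pathological,
  \item $L_0(\mu,G)$ is extremely amenable for every topological group
    $G$,
  \item $L_0(\mu,F_2)$ is amenable, where $F_2$ is the discrete free
    group on two generators.
  \end{itemize}
\end{corollary}

The first Grigorchuk group $\mathfrak{G}$ is finitely generated and
amenable \cite{Grigorchuk}. It has a subgroup $L$ of index $16$ which
contains a copy of $L\times L$, see \cite[Chapter VIII]{Harpe}. So
Theorem \ref{counter} applies to it, and together with Theorem
\ref{main} we get the following.

\begin{corollary}\label{threshold}
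  For $0<\alpha\leq 1$ the following conditions are equivalent:
  \begin{itemize}
  \item $\alpha\geq 1/2$,
  \item $L_0(\mu_\alpha,G)$ is extremely amenable for every amenable
    topological group $G$,
  \item $L_0(\mu_\alpha,\mathfrak{G})$ is extremely amenable.
  \end{itemize}
\end{corollary}

Since $\mathfrak{G}$ is residually a finite $2$-group, ``solvable''
cannot be replaced in Sabok's theorem even by ``amenable and
residually nilpotent''. Our results do not decide whether $L_0(\mu,G)$
is extremely amenable for every diffused $\mu$ when $G$ is a
non-solvable finite or compact group.

The proof of Theorem \ref{main} has two parts. First, we show that if
$\qv(\mu)<\infty$, then every invariant measure on a flow of
$L_0(\mu,G)$ is supported on fixed points. This property, now called
whirliness, originates in the work of Glasner, Tsirelson and Weiss
\cite{GTW}, and it is known for non-elliptic submeasures
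\cite{SS,SS2,HS}. In place of a concentration inequality we use the
Hoeffding decomposition and the central limit theorem. The idea comes
from Tsirelson's theory of noises \cite{Tsirelson}, in which finite
spectral sets force classical behaviour. Second, we show by a
percolation argument that $L_0(\mu,G)$ is always amenable when $\mu$
is pathological.

For Theorem \ref{counter} we construct a Lipschitz function on
$L_0(\mu_\alpha,G)$ which is far from constant on every translate of a
fixed finite set. It is the limit of a recursion that alternates
normalized sums with a nonlinear correction. Recursions of this
general shape appear in the black noise of Tsirelson and Vershik
\cite{TV} and in the examples without concentration of measure in
\cite{FS,SS}. Those examples have to fluctuate only with positive
probability, while we need an estimate at every point. This is where
the embedding of $L\times L$ in $L$ is used.

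Section \ref{sec:measures} deals with invariant measures. Section
\ref{sec:pathological} treats pathological submeasures and completes
the proof of Theorem \ref{main}. In Section \ref{sec:separating} we
introduce the functions used for Theorem \ref{counter}, and in Section
\ref{sec:bounds} we prove that theorem by estimating their
oscillations.

\section{Extreme amenability and invariant
  measures}\label{sec:measures}

In this section and the next, $\Gamma$ stands for $L_0(\mu,G)$. For
$g\in\Gamma$ write $\supp(g)=\{t: g(t)\neq e\}$ and
$\|g\|=\mu(\supp(g))$. Every neighbourhood of the identity contains
all $g$ with $\|g\|$ small enough. Hence, if $Y$ is a $\Gamma$-flow
and $\varphi\in C(Y)$, then by compactness
\begin{equation}\label{uniform}
  \lim_{\varepsilon\to 0}\ \sup\{|\varphi(gy)-\varphi(y)|:
  y\in Y,\ \|g\|\leq\varepsilon\}=0.
\end{equation}

The first lemma is essentially contained in \cite{PS,SS}. We include
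the short proof.

\begin{lemma}\label{amenable}
  If $G$ is amenable, then so is $\Gamma$. The converse holds if $\mu$
  is not pathological.
\end{lemma}
\begin{proof}
  The group $\Gamma$ is the directed union of continuous homomorphic
  images of the finite powers $G^\P$. If $G$ is amenable, then each of
  them preserves a probability measure on a given $\Gamma$-flow, and
  by compactness of the space of probability measures so does
  $\Gamma$.

  For the converse, let $\lambda\leq\mu$ be a nonzero measure, let $Y$
  be a $G$-flow and let $y_0\in Y$. For $\varphi\in C(Y)$ the function
  $$\tilde\varphi(x)=\frac{1}{\lambda(X)}
  \int\varphi(x(t)y_0)\,d\lambda(t)$$ is bounded and right uniformly
  continuous on $\Gamma$. If $\Gamma$ is amenable, then there is a
  left-invariant mean $M$ on such functions, and
  $\varphi\mapsto M(\tilde\varphi)$ is a $G$-invariant probability
  measure on $Y$.
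\end{proof}

The next lemma says that a sum of small independent variables cannot
be close to a variable bounded by $1$, unless its variance is small.

\begin{lemma}\label{gauss}
  For every $\kappa>0$ there are $\beta,\eta>0$ with the following
  property. If $Z$ is a finite sum of independent random variables of
  mean zero, each bounded by $\beta$ in absolute value, then
  $$\E(|Z|-1)_+^2\geq\eta(\E Z^2-\kappa).$$
\end{lemma}
\begin{proof}
  We may assume that $q=\E Z^2\geq\kappa$. Put $\tau=1+\kappa^{-1/2}$
  and let $\eta$ be the probability that a standard normal variable
  exceeds $\tau$. By the Berry--Esseen theorem \cite[XVI.5]{Feller},
  the distribution function of $Z/\sqrt q$ differs from the standard
  normal one by at most $6\beta/\sqrt\kappa$. So if $\beta$ is small
  enough, then $|Z|\geq\tau\sqrt q$ with probability at least $\eta$.
  On this event $|Z|-1\geq\sqrt q$.
\end{proof}

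\begin{theorem}\label{whirly}
  Let $\mu$ be diffused with $\qv(\mu)<\infty$, and let $G$ be any
  topological group. If $\nu$ is an invariant regular Borel
  probability measure on a $\Gamma$-flow $Y$, then every point in the
  support of $\nu$ is fixed by $\Gamma$.
\end{theorem}
\begin{proof}
  Call a bounded Borel function $f:Y\to\R$ \textit{Lipschitz} if
  $|f(gy)-f(y)|\leq\|g\|$ for all $g$ and $y$. For a real
  $\varphi\in C(Y)$ and $s>0$, the function
  $$\varphi_s(y)=\inf_{g\in\Gamma}\,(\varphi(gy)+s\|g\|)$$ is bounded
  and upper semicontinuous, and $\varphi_s/s$ is Lipschitz. By
  (\ref{uniform}), $\varphi_s\to\varphi$ uniformly as $s\to\infty$. So
  it suffices to prove that every Lipschitz function is a
  $\Gamma$-invariant vector of $L^2(\nu)$. Indeed, the same then holds
  for all continuous functions, which gives $\varphi(gy)=\varphi(y)$
  for all $y$ in the support of $\nu$. Fix a Lipschitz function $f$.

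  For $A\in\B$ let $\Gamma_A=\{g:\supp(g)\subseteq A\}$, and let $E_A$
  be the orthogonal projection of $L^2(\nu)$ onto the
  $\Gamma_A$-invariant vectors. This is the conditional expectation
  with respect to the $\sigma$-algebra $\I_A$ of essentially
  $\Gamma_A$-invariant sets. The subgroups $\Gamma_A$ are normal and
  $\Gamma_A\Gamma_B=\Gamma_{A\cup B}$. Hence the projections commute
  with $\Gamma$ and with each other, and $E_AE_B=E_{A\cup B}$. Since
  $E_Af$ lies in the closed convex hull of the $\Gamma_A$-orbit of
  $f$, we have
  \begin{equation}\label{bounded}
    |f-E_Af|\leq\mu(A)\quad\mbox{almost everywhere.}
  \end{equation}
  Put $\psi(A)=\|f-E_Af\|_2^2$, so that $\psi(A)\leq\mu(A)^2$. For a
  partition $\P$ put $N(\P)=\sum_{A\in\P}\psi(A)$, and let
  $N=\sup_\P N(\P)$. As $\psi(X)\leq N$, it is enough to show that
  $N=0$.

  For a partition $\Q$ and $S\subseteq\Q$ write
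  $$f_S=\prod_{B\in S}(1-E_B)\prod_{B\in\Q\setminus S}E_B\ f.$$
  These vectors are pairwise orthogonal and their sum is $f$. If $A$
  is a union of members of $\Q$, let $j_A(S)$ be the number of members
  of $S$ contained in $A$. Then
  \begin{equation}\label{hoeffding}
    f-E_Af=\sum_{j_A(S)\geq 1}f_S,\qquad
    \sum_{B\in\Q,\,B\subseteq A}\psi(B)=\sum_Sj_A(S)\|f_S\|_2^2.
  \end{equation}
  Let $A_1,\ldots,A_m$ be a $\P$-cover of multiplicity $k$. Suppose
  that $\Q$ refines $\P$ and that each $A_i$ is a union of members of
  $\Q$. If $\bigcup S$ meets exactly $p$ members of $\P$, then it
  meets at least $kp$ of the sets $A_i$. So (\ref{hoeffding}) gives
  \begin{equation}\label{squeeze}
    N(\P)\leq\frac1k\sum_{i=1}^m\psi(A_i).
  \end{equation}
  In particular $N\leq\qv(\mu)$.

  Suppose that $N>0$. Put $C=\qv(\mu)+1$ and $\kappa=N/2C$, take
  $\beta$ and $\eta$ from Lemma \ref{gauss}, and pick $\theta>0$ with
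  \begin{equation}\label{theta}
    \theta<\eta(N/2-2\theta).
  \end{equation}
  Choose $\P$ with $N(\P)>N-\theta$ and a $\P$-cover $A_1,\ldots,A_m$
  of multiplicity $k$ with $\frac1k\sum_i\mu(A_i)^2<C$. Since $\mu$ is
  diffused, we can choose $\Q$ as above so that
  $\mu(B)\leq\beta\mu(A_i)$ whenever $B\in\Q$ and $\mu(A_i)>0$. For
  $A\in\{A_1,\ldots,A_m\}$ put
  $$\Delta_A=f-E_Af,\qquad
  Z_A=\sum_{B\in\Q,\,B\subseteq A}(E_{A\setminus B}f-E_Af)
  =\sum_{j_A(S)=1}f_S.$$ By (\ref{hoeffding}),
  $$\|\Delta_A-Z_A\|_2^2=\sum_{j_A(S)\geq 2}\|f_S\|_2^2
  \leq\Big(\sum_{B\in\Q,\,B\subseteq A}\psi(B)\Big)-\psi(A).$$ Every
  $B\in\Q$ is contained in exactly $k$ of the sets $A_i$, so by
  (\ref{squeeze})
  \begin{equation}\label{error}
    \frac1k\sum_i\|\Delta_{A_i}-Z_{A_i}\|_2^2\leq N(\Q)-N(\P)<\theta.
  \end{equation}
  Since $\|Z_A\|_2^2=\psi(A)-\|\Delta_A-Z_A\|_2^2$, it also follows
  that
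  \begin{equation}\label{mass}
    \frac1k\sum_i\|Z_{A_i}\|_2^2>N-2\theta.
  \end{equation}

  \begin{claim}
    $\|\Delta_A-Z_A\|_2^2\geq\eta(\|Z_A\|_2^2-\kappa\mu(A)^2)$ for
    every $A\in\{A_1,\ldots,A_m\}$.
  \end{claim}
  \begin{proof}
    If $\mu(A)=0$, then $\Delta_A=Z_A=0$, so assume $\mu(A)>0$. Let
    $B$ range over the members of $\Q$ contained in $A$, and write
    $$\xi_B=E_{A\setminus B}f-E_Af=E_{A\setminus B}(f-E_Bf).$$ Then
    $E_A\xi_B=0$, and $|\xi_B|\leq\mu(B)\leq\beta\mu(A)$ by
    (\ref{bounded}). Let $\zeta_B$ be any bounded Borel function of
    $\xi_B$. It is $\Gamma_{A\setminus B}$-invariant, so
    $E_B\zeta_B=E_A\zeta_B$, and $\zeta_B$ can be pulled out of
    $E_{B'}$ for $B'\neq B$. Applying the factors of $E_A=\prod_BE_B$
    one at a time, we obtain $E_A\prod_B\zeta_B=\prod_BE_A\zeta_B$.
    Thus the variables $\xi_B$ are conditionally independent given
    $\I_A$. Lemma \ref{gauss}, applied to the conditional distribution
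    of the variables $\xi_B/\mu(A)$, gives
    $$E_A(|Z_A|-\mu(A))_+^2\geq\eta(E_AZ_A^2-\kappa\mu(A)^2).$$ By
    (\ref{bounded}) we have $|\Delta_A-Z_A|\geq(|Z_A|-\mu(A))_+$, and
    it remains to integrate.
  \end{proof}

  Summing the Claim over the cover and using (\ref{error}) and
  (\ref{mass}), we get
  $\theta>\eta(N-2\theta-\kappa C)=\eta(N/2-2\theta)$. This
  contradicts (\ref{theta}).
\end{proof}

\section{Pathological submeasures}\label{sec:pathological}

We will use the following covering property, which is due to
Christensen \cite{Christensen}, see also \cite{SS}.

\begin{lemma}\label{cover}
  Let $\mu$ be pathological and let $\varepsilon,\delta\in(0,1)$.
  There are sets $A_1,\ldots,A_m\in\B$, $m\geq1$, of submeasure at
  most $\varepsilon$, such that every point of $X$ lies outside at
  most $\delta m$ of them.
\end{lemma}
\begin{proof}
  Suppose not, and let $\A$ be a finite subalgebra of $\B$. No convex
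  combination of indicator functions of sets in $\A$ of submeasure at
  most $\varepsilon$ is everywhere greater than $1-\delta$, since its
  coefficients could be made rational. By the minimax theorem, there
  is a probability measure $\lambda$ on $\A$ with
  $\lambda(A)\leq 1-\delta$ whenever $\mu(A)\leq\varepsilon$.

  Let $A_0\in\A$ maximize $\varepsilon\lambda(A)-\mu(A)$. The maximum
  is nonnegative, so $\mu(A_0)\leq\varepsilon$ and hence
  $\lambda(X\setminus A_0)\geq\delta$. For $B\in\A$ disjoint from
  $A_0$ we have
  $$\varepsilon\lambda(B)\leq\mu(A_0\cup B)-\mu(A_0)\leq\mu(B).$$ Thus
  $B\mapsto\varepsilon\lambda(B\setminus A_0)$ is a measure on $\A$,
  below $\mu$, of total mass at least $\varepsilon\delta$. A cluster
  point of these measures, as $\A$ increases, is a nonzero measure on
  $\B$ below $\mu$. This is a contradiction.
\end{proof}

\begin{theorem}\label{percolation}
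  If $\mu$ is pathological, then $L_0(\mu,G)$ is amenable for every
  topological group $G$.
\end{theorem}
\begin{proof}
  Fix $g_1,\ldots,g_k\in\Gamma$ and $\varepsilon\in(0,1)$. Take
  $A_1,\ldots,A_m$ from Lemma \ref{cover} with $\delta=1/4k$. Let $\P$
  be a partition such that all the functions $g_j$, and the indicator
  functions of all the sets $A_i$, are constant on its members. Pick
  $R\geq 2$ with $|\P|2^{-R}\leq\varepsilon$.

  Free groups are residually finite, so there is a finite group $H$
  with elements $h_1,\ldots,h_k$ that satisfy no nontrivial reduced
  relation of length at most $R$. Consider the graph on $H$ which has
  an edge $(h,j)$ joining $h$ to $h_jh$, for each $h\in H$ and
  $j\leq k$. It is $2k$-regular and all its cycles are longer than
  $R$. Give each edge a label $\ell(h,j)\in\{1,\ldots,m\}$, chosen
  uniformly and independently at random. For $B\in\P$, say that the
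  edge $(h,j)$ is \textit{$B$-open} if
  $B\cap A_{\ell(h,j)}=\emptyset$. This happens with probability at
  most $1/4k$. Call an edge \textit{bad} if, for some $B\in\P$, it
  lies on a cycle of $B$-open edges, and \textit{good} otherwise.

  If $(h,j)$ is bad, then for some $B$ it is the first edge of a path
  that starts at $h$ and consists of $R$ distinct $B$-open edges. So
  it is bad with probability at most
  $$|\P|(2k)^{R-1}(4k)^{-R}\leq\varepsilon/k.$$ There are $k|H|$
  edges, so we can fix a labelling with at most $\varepsilon|H|$ bad
  edges.

  For each $B\in\P$ the good $B$-open edges form a forest. Starting
  from one vertex in each of its trees, we can therefore choose
  $x_h(B)\in G$, for $h\in H$, so that
  $$x_{h_jh}(B)=g_j(B)\,x_h(B)\quad\mbox{for every good $B$-open edge }
  (h,j).$$ This defines elements $x_h\in\Gamma$. If the edge $(h,j)$
  is good, then $g_jx_h$ and $x_{h_jh}$ agree outside $A_{\ell(h,j)}$,
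  and so $g_jx_h=u\,x_{h_jh}$ with $\|u\|\leq\varepsilon$.

  Now let $Y$ be a $\Gamma$-flow and $y_0\in Y$. Let $\nu$ be the
  average, over $h\in H$, of the point masses at $x_hy_0$. The map
  $h\mapsto h_jh$ permutes $H$, so for $\varphi\in C(Y)$ and $j\leq k$
  $$\Big|\int\varphi(g_jy)\,d\nu(y)-\int\varphi\,d\nu\Big|\leq
  2\varepsilon\|\varphi\|_\infty+
  \sup_{\|u\|\leq\varepsilon,\ y\in Y}|\varphi(uy)-\varphi(y)|.$$ Let
  $\varepsilon$ tend to $0$ and let $\{g_1,\ldots,g_k\}$ run through
  the finite subsets of $\Gamma$. By (\ref{uniform}), any weak$^*$
  cluster point of the resulting net of measures is
  $\Gamma$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary
  \ref{pathological}]
  By Lemma \ref{amenable} and Theorem \ref{percolation}, for every
  submeasure $\mu$ the group $L_0(\mu,G)$ is amenable if and only if
  $G$ is amenable or $\mu$ is pathological. If $\mu$ is diffused and
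  $\qv(\mu)<\infty$, then by Theorem \ref{whirly} amenability of
  $L_0(\mu,G)$ is equivalent to its extreme amenability. This proves
  Theorem \ref{main}. For the corollary, it remains to note that Lemma
  \ref{cover} with $\delta=1/2$ shows that a pathological submeasure
  is diffused and has quadratic variation zero.
\end{proof}

\section{Separating functions}\label{sec:separating}

For the rest of the paper, $L$ is as in Theorem \ref{counter}. Fix a
finite symmetric generating set $W$ of $L$ with $e\in W$, and write
$|g|$ for the word length. Fix an injective homomorphism
$\iota:L\times L\to L$ and an integer $b\geq 1$ such that
$|\iota(w,w')|\leq 2^b$ for all $w,w'\in W$. Then
$|\iota(g,g')|\leq 2^b\max(|g|,|g'|)$ for all $g,g'\in L$. For $r$ a
power of $2$, define embeddings $\iota_r:L^r\to L$ by
$\iota_1=\mathrm{id}$ and
$\iota_{2r}(s,s')=\iota(\iota_r(s),\iota_r(s'))$. By induction,
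\begin{equation}\label{length}
  |\iota_r(s)|\leq r^b\max_{v\leq r}|s_v|.
\end{equation}
Choose a set of representatives of the right cosets of $\iota_r(L^r)$
in $L$. Writing $g=\iota_r(\pi^r_1(g),\ldots,\pi^r_r(g))\,g_0$, with
$g_0$ a representative, defines maps $\pi^r_v:L\to L$ such that
\begin{equation}\label{retraction}
  \pi^r_v(\iota_r(s)g)=s_v\,\pi^r_v(g)\qquad(s\in L^r,\ g\in L).
\end{equation}

Let $\Lambda$ be the group of $L$-valued step functions on $[0,1)$,
that is, the underlying group of $L_0(\mu_\alpha,L)$. Intervals are
always of the form $[a,a')$, and $\R^d$ carries the maximum norm. For
a bounded function $F:\Lambda\to\R^d$ and an interval $I$, the
\textit{oscillation of $F$ over $I$} is
$$\omega_F(I)=\sup\{\|F(x)-F(x')\|: x\mbox{ and }x'
\mbox{ agree outside }I\}.$$ We use two obvious facts. If $x$ and $x'$
agree outside $I_1\cup\ldots\cup I_m$, then
$\|F(x)-F(x')\|\leq\sum_i\omega_F(I_i)$. And for an arbitrary map
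$p:L\to L$, the oscillations of $x\mapsto F(p\circ x)$ are bounded by
those of $F$.

The following polynomial will let us replace four real functions by
one. For $z_1,\ldots,z_8\in[-1,1]^4$ let
$$P(z_1,\ldots,z_8)=\frac1{162}\sum_{c=1}^4\
\sum_{\substack{S\subseteq\{1,\ldots,8\}\\|S|=c}}\ \prod_{v\in S}z_v(c).$$
There are $162$ monomials, each of degree at most $4$. So $P$ takes
values in $[-1,1]$ and is $4$-Lipschitz.

\begin{lemma}\label{polynomial}
  There is $\delta\in(0,1]$ such that, whenever
  $z_v^0,z_v^1\in[-1,1]^4$ and $\|z_v^0-z_v^1\|\geq 1$ for
  $v=1,\ldots,8$, two of the numbers $P(z_1^{i_1},\ldots,z_8^{i_8})$,
  $i\in\{0,1\}^8$, differ by at least $\delta$.
\end{lemma}
\begin{proof}
  By compactness, it is enough to show that these numbers are not all
  equal. Let $c(v)$ be the largest coordinate in which $z_v^0$ and
  $z_v^1$ differ. Since $0+1+2+3<8$, there are $c\leq 4$ and a set $V$
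  of exactly $c$ indices with $c(v)=c$ for $v\in V$. Fix $i_v$ for
  $v\notin V$ and take the mixed difference in the variables $i_v$,
  $v\in V$. The monomials with $|S|>c$ do not depend on these
  variables. The monomials with $|S|\leq c$ and $S\neq V$ omit one of
  them. So only the monomial with $S=V$ contributes, and the mixed
  difference is $\frac1{162}\prod_{v\in V}(z_v^1(c)-z_v^0(c))\neq 0$.
\end{proof}

Fix this $\delta$ and put $U=\iota_8(W^8)$. This is a finite subset of
$L$ which contains $e$ and at least one other element.

\begin{definition}
  A function $F:\Lambda\to[-1,1]$ is \textit{separating} if for every
  $x\in\Lambda$ there are $u,u'\in U$ with $|F(ux)-F(u'x)|\geq\delta$.
\end{definition}

\begin{lemma}\label{connection}
  Suppose that there are a separating function $F$ and a constant $M$
  such that $\omega_F(I)\leq M|I|^\alpha$ for every interval $I$. Then
  $L_0(\mu_\alpha,G)$ is not extremely amenable for any discrete group
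  $G$ containing $L$.
\end{lemma}
\begin{proof}
  The topology of $\Gamma=L_0(\mu_\alpha,G)$ is given by the
  bi-invariant metric $d(x,x')=\mu_\alpha(\{t: x(t)\neq x'(t)\})$. Let
  $Y$ be the set of all $M$-Lipschitz functions $f:\Gamma\to[-1,1]$
  such that
  $$\max_{u,u'\in U}|f(ux)-f(u'x)|\geq\delta\quad
  \mbox{for all }x\in\Gamma.$$ It is compact in the topology of
  pointwise convergence. Using coset representatives, choose a map
  $p:G\to L$ with $p(sg)=s\,p(g)$ for $s\in L$ and $g\in G$. Then
  $x\mapsto F(p\circ x)$ belongs to $Y$, so $Y$ is nonempty. The
  formula $(gf)(x)=f(xg)$ defines an action of $\Gamma$ on $Y$, which
  is continuous by the Lipschitz condition. A fixed point would be a
  constant function, and $Y$ contains none.
\end{proof}

The next lemma turns a function that varies on every ball of radius
$\rho$ into one that varies on every translate of the fixed set $U$.
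The point is that the cost is linear in the radius and does not depend
on the size of the ball.

\begin{lemma}\label{window}
  Let $T:\Lambda\to\R$ be bounded and let $\rho\geq 1$. Suppose that
  for every $x\in\Lambda$ there is $g\in L$ with $|g|\leq\rho$ and
  $|T(gx)-T(x)|\geq 1$. Then there is a separating function $F$ such
  that $\omega_F(I)\leq 8\pi\rho\,\omega_T(I)$ for every interval $I$.
\end{lemma}
\begin{proof}
  Put $$h_\pm(x)=\min_{g\in L}\,(|g|\pm 2\rho\,T(gx)).$$ The minima
  exist because $T$ is bounded and balls in $L$ are finite. We have
  $\omega_{h_\pm}\leq 2\rho\,\omega_T$, and
  $|h_\pm(wx)-h_\pm(x)|\leq 1$ for $w\in W$.

  Fix $x$. By the assumption on $T$, for one of the two signs the
  minimum is not attained at $g=e$. Write a minimizer for this sign as
  $g'w$, with $w\in W$ and $|g'w|=|g'|+1$. Using $g'$ in the
  definition of $h_\pm(wx)$ gives $h_\pm(wx)\leq h_\pm(x)-1$, and so
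  $h_\pm(wx)=h_\pm(x)-1$. Therefore the function
  $$\Phi=(\cos\pi h_+,\ \sin\pi h_+,\ \cos\pi h_-,\ \sin\pi h_-)$$ has
  the following property: for every $x\in\Lambda$ there is $w\in W$
  with $\|\Phi(wx)-\Phi(x)\|\geq 1$. Also,
  $\omega_\Phi\leq 2\pi\rho\,\omega_T$.

  Now let
  $$F(x)=P\big(\Phi(\pi^8_1\circ x),\ldots,\Phi(\pi^8_8\circ x)\big).$$
  Then $\omega_F\leq 8\pi\rho\,\omega_T$. Given $x$, put
  $y_v=\pi^8_v\circ x$ and choose $w_v\in W$ with
  $\|\Phi(w_vy_v)-\Phi(y_v)\|\geq 1$. By (\ref{retraction}),
  $$F(\iota_8(s)x)=P(\Phi(s_1y_1),\ldots,\Phi(s_8y_8)).$$ Letting each
  $s_v$ range over $\{e,w_v\}$, we see from Lemma \ref{polynomial}
  that $F$ is separating.
\end{proof}

\section{Bounds on oscillations}\label{sec:bounds}

Put $\sigma=\delta/\sqrt{2|U|}$ and $R=\max_{u\in U}|u|$. Let
$1\leq k\leq r$, where $r$ is a power of $2$, and put
$n=\binom{r}{k}$. Divide $[0,1)$ into $n$ intervals $J_S$ of equal
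length, indexed by the $k$-element sets $S\subseteq\{1,\ldots,r\}$.
Let $a_S:[0,1)\to J_S$ be the increasing affine bijection.

\begin{lemma}\label{step}
  For every separating function $F$ there is a separating function
  $F'$ such that
  $$\omega_{F'}(I)\leq\gamma\,\omega_F(a_S^{-1}(I)),\qquad\mbox{where }
  \gamma=\frac{8\pi R\,k\,r^b}{\sigma^k\sqrt n},$$ for every $S$ and
  every interval $I\subseteq J_S$.
\end{lemma}
\begin{proof}
  Define
  $$T(x)=\frac{1}{\sigma^k\sqrt n}\sum_{|S|=k}\ \prod_{v\in S}
  F(\pi^r_v\circ x\circ a_S).$$ If $x$ is changed inside $J_S$, then
  only one term of the sum changes. That term is a product of $k$
  factors bounded by $1$. So for $I\subseteq J_S$
  \begin{equation}\label{influence}
    \omega_T(I)\leq\frac{k}{\sigma^k\sqrt n}\,\omega_F(a_S^{-1}(I)).
  \end{equation}

  We check that $T$ satisfies the assumption of Lemma \ref{window}
  with $\rho=Rr^b$. Fix $x\in\Lambda$ and let $s=(s_1,\ldots,s_r)$ be
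  uniformly distributed in $U^r$. The random variable
  $$\xi_{S,v}=F\big(s_v\,(\pi^r_v\circ x\circ a_S)\big)$$ depends only
  on $s_v$. Since $F$ is separating, its variance is at least
  $\delta^2/(2|U|)=\sigma^2$. Write
  $$\xi_S=\prod_{v\in S}\xi_{S,v},\qquad
  \zeta_S=\prod_{v\in S}(\xi_{S,v}-\E\xi_{S,v}).$$ If $S\neq S'$, then
  some $v$ lies in $S\setminus S'$, as both sets have $k$ elements.
  Integrating over $s_v$ first, we get
  $\E\zeta_S\xi_{S'}=\E\zeta_S\zeta_{S'}=0$. Moreover, $\E\zeta_S=0$
  and $\E\zeta_S\xi_S=\E\zeta_S^2\geq\sigma^{2k}$. Bessel's inequality
  for the orthogonal system $(\zeta_S)$ now shows that the variance of
  $\sum_S\xi_S$ is at least $n\sigma^{2k}$.

  By (\ref{retraction}),
  $T(\iota_r(s)x)=\sigma^{-k}n^{-1/2}\sum_S\xi_S$, so this random
  variable has variance at least $1$. Hence
  $|T(\iota_r(s)x)-T(x)|\geq 1$ for some $s\in U^r$, and
  $|\iota_r(s)|\leq Rr^b$ by (\ref{length}). Lemma \ref{window} and
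  (\ref{influence}) give the required function $F'$.
\end{proof}

In view of Lemma \ref{connection}, the following result completes the
proof of Theorem \ref{counter}.

\begin{theorem}\label{holder}
  For every $0<\alpha<1/2$ there are a separating function $F$ and a
  constant $M$ such that $\omega_F(I)\leq M|I|^\alpha$ for every
  interval $I$.
\end{theorem}
\begin{proof}
  Choose $k$ with $b/k<1/2-\alpha$. Since $n\geq(r/k)^k$, we have
  $r\leq kn^{1/k}$, and so the constant of Lemma \ref{step} satisfies
  $$\gamma n^\alpha\leq 8\pi R\,k^{b+1}\sigma^{-k}\,
  n^{\alpha+b/k-1/2}.$$ The right-hand side tends to $0$ as
  $r\to\infty$. Fix $r$ so large that
  \begin{equation}\label{contraction}
    2\gamma n^\alpha\leq 1,
  \end{equation}
  and put $M=2n^\alpha$.

  Pick $u_0\in U\setminus\{e\}$. The graph on $L$ which joins each $g$
  to $u_0g$ has no loops and has degree at most $2$, so it has a
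  proper colouring $\varphi:L\to\{-1,0,1\}$. Then
  $F_0(x)=\varphi(x(0))$ is separating. Given $F_j$, let $F_{j+1}$ be
  the separating function provided by Lemma \ref{step}.

  \begin{claim}
    $\omega_{F_j}(I)\leq M\max(|I|,n^{-j})^\alpha$ for all $j$ and all
    intervals $I$.
  \end{claim}
  \begin{proof}
    All oscillations of $F_j$ are at most $2$. This settles the case
    $j=0$, and also the case $|I|\geq 1/n$. Suppose that the Claim
    holds for $j$ and that $|I|<1/n$. Then $I$ is the union of at most
    two intervals, each contained in some $J_S$, and their preimages
    under the maps $a_S$ have length at most $n|I|$. By Lemma
    \ref{step} and (\ref{contraction}),
    $$\omega_{F_{j+1}}(I)\leq 2\gamma M\max(n|I|,n^{-j})^\alpha
    \leq M\max(|I|,n^{-j-1})^\alpha.\qedhere$$
  \end{proof}

  Let $F$ be the pointwise limit of the functions $F_j$ along a
  nonprincipal ultrafilter on $\N$. Since $U$ is finite, $F$ is
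  separating. By the Claim, $\omega_F(I)\leq M|I|^\alpha$ for every
  interval $I$.
\end{proof}

\end{document}
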